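\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\PRGG}{\Pbb_{\mathrm{RGG}}}
\newcommand{\PER}{\Pbb_{\mathrm{ER}}}
\newcommand{\negl}{n^{-\omega(1)}}

\title{A short proof of the detection threshold for random geometric graphs\\ with polynomial average degrees}
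\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Mao, Sun, Wu, and Xu recently proved that the random geometric graph on
$\Sph$ with edge density $p\to0$ converges to $G(n,p)$ in Kullback--Leibler (KL)
divergence when $p\ge n^{-1+\delta}$ and $d\gg(np\log(1/p))^3$. We give a short,
self-contained proof of their theorem. It also covers all
$n^{-1+\delta}\le p\le1/2$ and bounds the divergence by
$O\bigl((np\log(1/p))^3/d+1/n\bigr)$.

The proof follows one sequence of numbers: the mutual information between the
graph and $k$ of its latent points. The chain rule and a martingale argument
give a contracting recursion for this sequence, which shows that the information
is asymptotically at most the sum of the entropies of the $\binom k2$ edges among
those points. No spherical harmonics, hypercontractivity, or truncated
likelihood ratios are needed.
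\end{abstract}

\tableofcontents

\section{Introduction}

A random geometric graph (RGG) records which pairs among $n$ latent points are
close. Its edges are dependent, but the dependence weakens as the dimension
grows~\cite{DGLU11}. The detection problem asks how large the dimension must be
before no test can see it.

In the spherical model, the latent points $x_1,\ldots,x_n$ are drawn
independently from the uniform probability measure $\sigma$ on $\Sph$. The edge
indicators are $A_{ij}=\one\{\ip{x_i}{x_j}\ge\tau\}$, with $\tau$ determined by
$\E A_{12}=p$. Let $\PRGG$ be the law of this graph, and let $\PER$ be the law
of the Erd\H{o}s--R\'enyi graph $G(n,p)$.

Bubeck, Ding, Eldan, and R\'acz~\cite{BDER16} located the threshold at
$d\asymp n^3$ for constant $p$. For sparse graphs, signed triangles detect the
geometry when $d\ll(np\log(1/p))^3$~\cite{LMSY22}, and this was conjectured to
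be optimal. After the partial converses in~\cite{BBN20,LMSY22}, the conjecture
was proved for $p\gtrsim n^{-2/3}/\log n$ by Du, Mao, Sun, Wu, and
Xu~\cite{DMSWX26a}, and independently for
$n^{-1/5}\operatorname{polylog}(n)\le p\le1/3$ by Hunter, Milojevi\'c, and
Sudakov~\cite{HMS26}. Du, Mao, Sun, Wu, and Xu~\cite{DMSWX26b} then reached
every $p\to0$ with $p\ge n^{-1+\delta}$, by means of a cavity recurrence for the
posterior moments of tensor products of spherical harmonics. We reprove this
last result in the following quantitative form.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is a constant $C$ such that, for all
sufficiently large $n$ and all $p,d$ satisfying
\begin{equation}\label{eq:regime}
 n^{-1+\delta}\le p\le\tfrac12,\qquad d\ge(np\log(1/p))^3,
\end{equation}
we have
\[
 \KL(\PRGG\Vert\PER)\le C\left(\frac{(np\log(1/p))^3}{d}+\frac1n\right).
\]
In particular, if $p\to0$, $p\ge n^{-1+\delta}$, and $d\gg(np\log(1/p))^3$, then
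$\KL(\PRGG\Vert\PER)=o(1)$.
\end{theorem}

\paragraph{Proof strategy.}
Mao, Wu, and Xu~\cite{MWX26} identified the central difficulty: one has to show
that the whole graph says little more about a few latent points than the edges
among them do. We measure this by the mutual information $\Phi_k$ between the
graph and $k$ latent points, and prove that
\begin{equation}\label{eq:intro-recursion}
 \Phi_k\le\binom k2h+C_k\bigl(n^{-\delta/3}\,\Phi_{k+K}+n^{-2}\bigr).
\end{equation}
Here $h$ is the entropy of one edge and $K$ depends only on $\delta$. Since
$\Phi_k\le n^2$, a bounded number of iterations gives $\Phi_k=O(h)$.

This scalar recursion replaces the recurrence over harmonic polynomials
in~\cite{DMSWX26b}. Mutual information controls all test functions at once, so
no class of functions has to be preserved. The chain rule accounts for the
edges among the $k$ points, and no Bayes denominator appears. We also reveal
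the edges at a vertex one at a time instead of expanding their joint likelihood.
This stops at a fixed order and leaves no Fourier tail to estimate. The
geometric input consists of two elementary estimates,
Lemmas~\ref{lem:eta} and~\ref{lem:overlap}.

Several ingredients come from earlier work. The KL reduction is that
of~\cite{BBN20,LMSY22}. The functions $\eta_k$ below and the use of posterior
replicas are from~\cite{MWX26,DMSWX26a}. The plan of removing a vertex,
expanding to a fixed order, and closing a contracting recursion is
from~\cite{DMSWX26b}. Our treatment of the leading term is a two-point version
of the entropy comparison that~\cite{DMSWX26a} applies to the whole Gram matrix.
Finer forms of Lemma~\ref{lem:eta} for $k\le5$ appear
in~\cite[Theorem~2]{DMSWX26a}, and related estimates in~\cite{BB24}. Exploiting
the volume of the region available to one latent point goes back
to~\cite{LMSY22}, and revealing a few latent variables before applying the chain
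rule is familiar from pinning arguments~\cite{Mon08}. No result of these papers
is assumed.

\paragraph{Organization.}
Section~\ref{sec:main} states the intermediate results and deduces
Theorem~\ref{thm:main}. Section~\ref{sec:row} derives a recurrence for the edges
at one vertex, and Section~\ref{sec:closing} proves and
iterates~\eqref{eq:intro-recursion}. Both rely on a posterior moment bound,
proved in Section~\ref{sec:posterior} from the deterministic estimate of
Section~\ref{sec:eta}.

\paragraph{Notation.}
Logarithms are natural, $H$ is entropy, and $I$ is mutual information. We assume
\eqref{eq:regime} and take $n$ large. Constants $C$ may depend on $\delta$ and on
fixed integers $j,k,r$, and may change from line to line. We write $\negl$ for a
quantity that is $O(n^{-a})$ for every fixed $a$, uniformly
under~\eqref{eq:regime}. Set
\[
 L=\log(1/p),\qquad h=H(\Bern(p)),\qquad
 \rho_n=\frac{\log^2n}{\sqrt d},\qquad \theta=npL\rho_n,\qquad
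 K=\lceil6/\delta\rceil .
\]
Then $pL\le h\le3pL$. Since $\theta\le(npL)^{-1/2}\log^2n$, we also have
\begin{equation}\label{eq:theta}
 \theta\le n^{-\delta/3},\qquad \theta^K\le n^{-2},\qquad L\rho_n=o(1).
\end{equation}
As in~\cite{DMSWX26a,DMSWX26b}, let
\[
 \kappa(u)=\frac{\one\{u\ge\tau\}-p}{\sqrt{p(1-p)}},\qquad
 \eta_k(v_1,\ldots,v_k)=\int\prod_{i=1}^k\kappa(\ip{w}{v_i})\,\sigma(dw).
\]
Note that $|\kappa|\le p^{-1/2}\le\sqrt n$ and $\eta_1=0$.

We use two standard facts. First, a point $x\sim\sigma$ is subgaussian:
\begin{equation}\label{eq:subg}
 \E e^{\ip wx}\le e^{\|w\|^2/(2d)}\qquad(w\in\mathbb R^d).
\end{equation}
This follows from
$\E\ip wx^{2j}=\|w\|^{2j}(2j-1)!!/[d(d+2)\cdots(d+2j-2)]$. In particular,
$\Pbb(|\ip{x_1}{x_2}|>\rho_n)=\negl$. Second, if
$\E_\nu e^{s(\xi-\E_\nu\xi)}\le e^{vs^2/2}$ for all real $s$, then every
probability measure $\mu$ satisfies the transportation inequality~\cite{BG99}
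\begin{equation}\label{eq:transport}
 (\E_\mu\xi-\E_\nu\xi)^2\le2v\KL(\mu\Vert\nu).
\end{equation}
Indeed, the variational formula for KL gives
$s(\E_\mu\xi-\E_\nu\xi)\le\KL(\mu\Vert\nu)+vs^2/2$ for all $s$. Taking
$|\xi|\le1$ and $v=1$ gives Pinsker's inequality
$\|\mu-\nu\|_1^2\le2\KL(\mu\Vert\nu)$.

\paragraph{Declaration of AI use.}
The proof and the text were produced by an AI system.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

There are four steps.
\begin{enumerate}
 \item The KL divergence is at most $n$ times the information that the rest of
 the graph carries about the last row of the adjacency matrix.
 \item This information is bounded by posterior moments of products of fewer
 than $K$ centered edges, even after some latent points have been revealed.
 \item Each such moment is bounded by a small multiple of some $\Phi_k$.
 \item Steps 2 and 3 give a recursion that bounds $\Phi_k$. Using them once
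 more, with no points revealed and with a sharper bound on the leading term,
 proves the theorem.
\end{enumerate}

\subsection{KL reduction}

Let $G_m$ be the graph induced by the first $m$ vertices. Put $n'=n-1$ and
$z=x_n$. For $i\in[n']$ and $S\subseteq[n']$, write
\[
 Y_i=A_{in},\qquad \psi_i=\kappa(\ip z{x_i}),\qquad
 \psi_S=\prod_{i\in S}\psi_i,
\]
and let $x_S=(x_i)_{i\in S}$ and $Y_S=(Y_i)_{i\in S}$. Conditioning on $z$ shows
that the $Y_i$ are i.i.d.\ $\Bern(p)$.

For $J\subseteq[n']$, let $\cF_J=(G_{n'},x_J)$ be the observation consisting of
the graph without its last vertex and the positions of the vertices in $J$. The
point $z$ is independent of $(\cF_J,x_{[n']})$. Define the \emph{row
information}
\[
 \Delta_j=I\bigl(Y_{[n']\setminus J};\,z,\cF_J\bigr),\qquad |J|=j .
\]
By exchangeability it depends on $J$ only through $j$.

\begin{lemma}[KL reduction]\label{lem:KL}
We have $\KL(\PRGG\Vert\PER)\le n\Delta_0$.
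\end{lemma}

\begin{proof}
The row $(A_{i,m+1})_{i\le m}$ has law $\Bern(p)^{\otimes m}$ under both models,
and under $\PER$ it is independent of $G_m$. The chain rule and exchangeability
therefore give
\[
 \KL(\PRGG\Vert\PER)=\sum_{m=1}^{n'}I\bigl((A_{i,m+1})_{i\le m};G_m\bigr)
 =\sum_{m=1}^{n'}I(Y_{[m]};G_m).
\]
Each term is at most $\Delta_0$ by data processing.
\end{proof}

\subsection{Reduction of the row information to posterior moments}

For disjoint $S,J\subseteq[n']$ with $|S|=k$ and $|J|=j$, define
\[
 m_{S,J}=\E[\psi_S\mid z,\cF_J],\qquad \beta_{j,k}=\E[m_{S,J}^2].
\]

\begin{proposition}[row expansion]\label{prop:row}
For every fixed $j\ge0$,
\[
 \Delta_j\le C\sum_{k=1}^{K-1}n^k\beta_{j,k}+Cn^{-2}.
\]
\end{proposition}

The proof is in Section~\ref{sec:row}.

\subsection{Bounds for local interactions and posterior moments}

The first estimate says that $\eta_k$ is small at nearly orthogonal vectors. It
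is proved in Section~\ref{sec:eta}.

\begin{lemma}[local interactions]\label{lem:eta}
For every $k\ge1$ there are constants $c_k,C_k>0$ with the following property.
Suppose that $0<p\le1/2$ and $d^{-1/2}\le\rho\le c_k/L$. If
$v_1,\ldots,v_k\in\Sph$ satisfy $|\ip{v_i}{v_l}|\le\rho$ for all $i\ne l$, then
\[
 |\eta_k(v_1,\ldots,v_k)|\le C_k(pL\rho)^{k/2}.
\]
\end{lemma}

In Section~\ref{sec:posterior} we show that independent samples from the
posterior are nearly orthogonal, and deduce the next bound. It is important that
$J$ may have any size.

\begin{proposition}[posterior moments]\label{prop:posterior}
Fix $k\ge1$ and an even $r\ge2$. Uniformly over disjoint $S,J\subseteq[n']$ with
$|S|=k$,
\[
 \E[m_{S,J}^r]\le C\Bigl(\frac\theta n\Bigr)^{kr/2}
 \min\{1,I(x_S;\cF_J)\}+\negl .
\]
\end{proposition}

\subsection{Information about finitely many latent points}

Let
\[
 \Phi_k=I(x_1,\ldots,x_k;G_n),\qquad \Phi_0=0 .
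\]
This sequence is nondecreasing and bounded by $H(G_n)\le n^2$. Since $x_S$ and
$x_J$ are independent,
$I(x_S;\cF_J)=I(x_S;G_{n'}\mid x_J)\le I(x_{S\cup J};G_n)=\Phi_{j+k}$.
Proposition~\ref{prop:posterior} with $r=2$ thus gives
\begin{equation}\label{eq:beta-Phi}
 n^k\beta_{j,k}\le C\theta^k\Phi_{j+k}+\negl .
\end{equation}
The heart of the argument is the following result, proved in
Section~\ref{sec:closing}.

\begin{theorem}\label{thm:info}
For every fixed $k$, we have $\Phi_k\le\bigl(\binom k2+o(1)\bigr)h$.
\end{theorem}

Because $x_1,x_2$ determine $A_{12}$, we have $\Phi_2\ge h$. So the whole graph
carries asymptotically the same information about two points as the single edge
between them.

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:row} with $j=0$ and treat $k=1$, $k=2$, and
$k\ge3$ in turn.

The law of $x_{[n']}$ given $G_{n'}$ is invariant under a common rotation of the
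points. Hence $m_{S,\varnothing}$ does not depend on $z$, and averaging it over
$z$ gives
\[
 m_{S,\varnothing}=\E[\eta_{|S|}(x_S)\mid G_{n'}].
\]
In particular $\beta_{0,1}=0$.

For $k=2$, let $W=\ip{x_1}{x_2}$ and write $\eta_2(x_1,x_2)=\xi+\zeta$, where
$\xi=\eta_2(x_1,x_2)\one\{|W|\le c_2/L\}$. Lemma~\ref{lem:eta} with
$\rho=\max\{|W|,d^{-1/2}\}$ gives $|\xi|\le CpL(|W|+d^{-1/2})$.
By~\eqref{eq:subg}, $\xi-\E\xi$ is then subgaussian with variance proxy
$v=C(pL)^2/d$. Apply~\eqref{eq:transport} to the posterior and the prior of
$(x_1,x_2)$ and average over $G_{n'}$:
\[
 \Var\bigl(\E[\xi\mid G_{n'}]\bigr)\le2v\,I(x_1,x_2;G_{n'})\le2v\Phi_2 .
\]
Also $\E\zeta^2\le n^2\,\Pbb(|W|>\rho_n)=\negl$, since $\rho_n\le c_2/L$
by~\eqref{eq:theta}. As $\eta_2(x_1,x_2)$ has mean zero,
Theorem~\ref{thm:info} yields
\[
 \beta_{0,2}=\Var\bigl(\E[\xi+\zeta\mid G_{n'}]\bigr)
 \le4v\Phi_2+2\E\zeta^2\le C\frac{(pL)^3}d+\negl .
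\]

For $3\le k<K$, \eqref{eq:beta-Phi} and Theorem~\ref{thm:info} give
$n^k\beta_{0,k}\le C\theta^3pL+\negl$.

Lemma~\ref{lem:KL} and Proposition~\ref{prop:row} now show that
\[
 \KL(\PRGG\Vert\PER)\le C\left(\frac{(npL)^3}d+npL\,\theta^3+\frac1n\right).
\]
The middle term equals $\theta\log^4n\cdot(npL)^3/d$, and $\theta\log^4n=o(1)$
by~\eqref{eq:theta}.
\end{proof}

\section{Derivation of the row recurrence}\label{sec:row}

This section proves Proposition~\ref{prop:row}. Fix $J$ with $|J|=j$, and put
$U=[n']\setminus J$ and $\cG=(z,\cF_J)$. For $S\subseteq U$ with $|S|=k$, define
\[
 \alpha_k=\E\Bigl[\E[\psi_S\mid\cG,Y_{U\setminus S}]^2\Bigr].
\]
This differs from $\beta_{j,k}$ only in that the remaining edges at $z$ are also
observed.

\subsection{Step 1: reduction to a single edge}

The $Y_t$ are independent, so the chain rule gives
\[
 \Delta_j=\sum_{t\in U}I\bigl(Y_t;\cG,(Y_s)_{s\in U,\,s<t}\bigr)
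 \le\sum_{t\in U}I\bigl(Y_t;\cG,Y_{U\setminus\{t\}}\bigr).
\]
Since $\KL(\Bern(q)\Vert\Bern(p))\le(q-p)^2/(p(1-p))$, each term on the right is
at most $\alpha_1$. Therefore
\begin{equation}\label{eq:single-edge}
 \Delta_j\le n\alpha_1 .
\end{equation}

\subsection{Step 2: a priori bounds}

Let $\cH$ be any function of $(\cG,Y_{U\setminus S})$. Then $\cH$ is also a
function of $(z,\cF_{[n']\setminus S})$, because $z$ and $x_s$ determine $Y_s$.
By Jensen's inequality and Proposition~\ref{prop:posterior}, for every fixed
even $r$,
\[
 \E\bigl[\E[\psi_S\mid\cH]^r\bigr]\le\E\bigl[m_{S,[n']\setminus S}^r\bigr]
 \le C(\theta/n)^{kr/2}+\negl .
\]
We need two cases. Taking $k=K$ and $r=2$, and using~\eqref{eq:theta}, gives
\begin{equation}\label{eq:terminal}
 n^K\alpha_K\le Cn^{-2}.
\end{equation}
Taking $S=\{t\}$, Markov's inequality bounds the probability that
$|\E[\psi_t\mid\cH]|>1/(4\sqrt n)$ by $C\theta^{r/2}+\negl$. Since $r$ is
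arbitrary,
\begin{equation}\label{eq:bias}
 \Pbb\Bigl(\bigl|\E[\psi_t\mid\cH]\bigr|>\frac1{4\sqrt n}\Bigr)=\negl,
\end{equation}
uniformly over $t\in U$ and over functions $\cH$ of
$(\cG,Y_{U\setminus\{t\}})$.

\subsection{Step 3: revealing the remaining edges}

\begin{lemma}[row recurrence]\label{lem:recurrence}
For every fixed $k\ge1$, we have
$\alpha_k\le2\beta_{j,k}+6n\alpha_{k+1}+\negl$.
\end{lemma}

\begin{proof}
Start from $\cG$ and reveal $Y_t$, for $t\in U\setminus S$, in increasing order.
The conditional expectations of $\psi_S$ form a martingale whose second moment
is $\beta_{j,k}$ at the start and $\alpha_k$ at the end. Let $\cH_t$ be what is
known just before $Y_t$ is revealed, and put
\[
 M_t=\E[\psi_S\mid\cH_t],\qquad a_t=\E[\psi_t\mid\cH_t],\qquad
 b_t=\E[\psi_S\psi_t\mid\cH_t].
\]
Jensen's inequality gives $\E M_t^2\le\alpha_k$ and $\E b_t^2\le\alpha_{k+1}$.
Let $D_t=\E[\psi_S\mid\cH_t,Y_t]-M_t$ be the martingale increment.

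Suppose that $|a_t|\le1/(4\sqrt n)$. Since $np\ge1$, the probability
$q=\Pbb(Y_t=1\mid\cH_t)$ satisfies $|q-p|\le|a_t|\sqrt p\le p/4$. Hence
\[
 \Var(\psi_t\mid\cH_t)=\frac{q(1-q)}{p(1-p)}\ge\frac9{16}>\frac12 .
\]
As $\psi_t$ takes only two values, $\E[\psi_S\mid\cH_t,Y_t]$ is the linear
regression of $\psi_S$ on $\psi_t$ under the conditional law given $\cH_t$. Thus
\[
 \E[D_t^2\mid\cH_t]
 =\frac{\Cov(\psi_S,\psi_t\mid\cH_t)^2}{\Var(\psi_t\mid\cH_t)}
 \le2(b_t-a_tM_t)^2\le4b_t^2+\frac{M_t^2}{4n}.
\]
The event $|a_t|>1/(4\sqrt n)$ has probability $\negl$ by~\eqref{eq:bias}, and
$D_t^2\le4n^k$ always. Summing over fewer than $n$ values of $t$, we get
\[
 \alpha_k=\beta_{j,k}+\sum_t\E D_t^2
 \le\beta_{j,k}+4n\alpha_{k+1}+\frac{\alpha_k}4+\negl .
\]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Start from~\eqref{eq:single-edge} and apply Lemma~\ref{lem:recurrence} for
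$k=1,\ldots,K-1$. This gives
\[
 \Delta_j\le C\sum_{k=1}^{K-1}n^k\beta_{j,k}+Cn^K\alpha_K+\negl ,
\]
and~\eqref{eq:terminal} finishes the proof.
\end{proof}

\section{Closing the information recursion}\label{sec:closing}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
Fix $j\ge0$, and let $J=[j]$ and $U=[n']\setminus J$. By exchangeability and the
chain rule, $\Phi_{j+1}-\Phi_j=I(z;G_n\mid x_J)$. The graph $G_n$ consists of
$G_{n'}$, $Y_U$, and $Y_J$, and $z$ is independent of $\cF_J=(G_{n'},x_J)$.
Hence
\[
 \Phi_{j+1}-\Phi_j=I(z;Y_U\mid\cF_J)+I(z;Y_J\mid\cF_J,Y_U)
 \le\Delta_j+H(Y_J)=\Delta_j+jh .
\]
Proposition~\ref{prop:row}, \eqref{eq:beta-Phi}, and the monotonicity of $\Phi$
give $\Delta_j\le C(\theta\,\Phi_{j+K}+n^{-2})$. Summing over $0\le j<k$, we
obtain for every fixed $k$
\[
 \Phi_k\le\binom k2h+C\bigl(\theta\,\Phi_{k+K}+n^{-2}\bigr).
\]
Apply this inequality $2K$ times, at the indices $k,k+K,k+2K,\ldots$. The result
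is
\[
 \Phi_k\le\binom k2h+C\bigl(\theta h+n^{-2}+\theta^{2K}\Phi_{k+2K^2}\bigr).
\]
By~\eqref{eq:theta}, $\theta^{2K}\Phi_{k+2K^2}\le n^{-4}\cdot n^2=n^{-2}$. Since
$\theta=o(1)$ and $h\ge pL\ge1/n$, the error is $o(h)$.
\end{proof}

\section{The posterior moment bound}\label{sec:posterior}

\subsection{Inner products between large sets}

Two independent points, drawn from any two sets of measure at least
$e^{-\sqrt d}$, typically have inner product $O(d^{-1/2})$, just as they do on
the whole sphere. The first step of the proof is the well-known case of
Sidorenko's inequality~\cite{Sid93} for complete bipartite graphs.

\begin{lemma}[overlap bound]\label{lem:overlap}
Let $B,B'\subseteq\Sph$ satisfy $\sigma(B),\sigma(B')\ge e^{-\sqrt d}$, and let
$u,v$ be independent and uniform on $B$ and $B'$. Then, for all $s\ge0$,
\[
 \Pbb\bigl(|\ip uv|>s/\sqrt d\,\bigr)\le2e^{3-s/4}.
\]
\end{lemma}

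\begin{proof}
Put $\lambda=\sqrt d/4$ and $N=\lceil\sqrt d\,\rceil$, so that
$\lambda N/d\le1/2$. Let $u_1,\ldots,u_N$ and $v_1,\ldots,v_N$ be independent
copies of $u$ and $v$, with sums $\bar u$ and $\bar v$. Jensen's inequality,
first in $v$ and then in $\bar u$, gives
\[
 \bigl(\E e^{\lambda\ip uv}\bigr)^{N^2}
 \le\bigl(\E e^{\lambda\ip{\bar u}v}\bigr)^N
 \le\E e^{\lambda\ip{\bar u}{\bar v}} .
\]
Replacing the laws of all $2N$ points by $\sigma$ costs a factor of at most
$e^{2N\sqrt d}$. By~\eqref{eq:subg}, replacing these points one at a time by
centered Gaussian vectors with covariance $I_d/d$ can only increase the
expectation. So, for independent standard Gaussian vectors $g,g'\in\mathbb R^d$,
\[
 \E e^{\lambda\ip{\bar u}{\bar v}}
 \le e^{2N\sqrt d}\,\E e^{(\lambda N/d)\ip g{g'}}
 =e^{2N\sqrt d}\Bigl(1-\frac{\lambda^2N^2}{d^2}\Bigr)^{-d/2}
 \le e^{2N\sqrt d+d}\le e^{3N^2}.
\]
Hence $\E e^{\lambda\ip uv}\le e^3$. The same holds with $-B'$ in place of $B'$,
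and Markov's inequality completes the proof.
\end{proof}

\subsection{The posterior of one point}

Fix $i\in[n']$. The $n-2$ points $x_l$ with $l\in[n']\setminus\{i\}$ divide the
sphere into \emph{cells}, one for each possible neighborhood of $i$ in
$G_{n'}$. Let $\mathcal C_i$ be the cell containing $x_i$. Given
$\cF_{[n']\setminus\{i\}}$, the point $x_i$ is uniform on $\mathcal C_i$.

At most $n^{2np}$ cells correspond to neighborhoods of size at most $2np$. Given
the other points, $x_i$ falls in each cell with probability equal to its
measure. The degree of $i$ is $\operatorname{Bin}(n-2,p)$, so a union bound and
the Chernoff bound give
\begin{equation}\label{eq:cell}
 \Pbb\bigl(\sigma(\mathcal C_i)<e^{-\sqrt d}\bigr)
 \le n^{2np}e^{-\sqrt d}+e^{-np/3}=\negl .
\end{equation}
Here we used $np\ge n^\delta$ and $\sqrt d\ge(npL)^{3/2}\gg np\log n$.

If $i\notin J$, then $\cF_J$ is a function of $\cF_{[n']\setminus\{i\}}$. We can
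therefore sample from the law of $x_i$ given $\cF_J$ in two stages: draw
$\mathcal C_i$ from its law given $\cF_J$, and then draw a uniform point of that
cell.

\subsection{Proof of the moment bound}

\begin{proof}[Proof of Proposition~\ref{prop:posterior}]
Let $\mu$ be the law of $x_S$ given $\cF_J$, and let $\nu=\sigma^{\otimes k}$ be
its prior. Since $z$ is independent of $(x_S,\cF_J)$ and each factor
$\kappa(\ip z\cdot)$ has $\sigma$-mean zero,
\[
 m_{S,J}=\int\prod_{i\in S}\kappa(\ip z{u_i})\,(\mu-\nu)(du).
\]
Raising this to the power $r$ and averaging over $z$ gives
\[
 \E[m_{S,J}^r\mid\cF_J]=\int\eta_{kr}\,d(\mu-\nu)^{\otimes r}.
\]
Let $\mathcal B$ be the set of $kr$-tuples in which some two points have inner
product exceeding $\rho_n$ in absolute value. Off $\mathcal B$,
Lemma~\ref{lem:eta} applies by~\eqref{eq:theta} and gives
$|\eta_{kr}|\le C(pL\rho_n)^{kr/2}=C(\theta/n)^{kr/2}$. On $\mathcal B$ we use
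$|\eta_{kr}|\le n^{kr/2}$. Thus
\begin{equation}\label{eq:split}
 \E[m_{S,J}^r]\le C(\theta/n)^{kr/2}\,\E\|\mu-\nu\|_1^r
 +n^{kr/2}\,\E\bigl[(\mu+\nu)^{\otimes r}(\mathcal B)\bigr].
\end{equation}
Pinsker's inequality and $\|\mu-\nu\|_1\le2$ give
$\|\mu-\nu\|_1^r\le2^r\min\{1,\KL(\mu\Vert\nu)\}$. Since
$\E\KL(\mu\Vert\nu)=I(x_S;\cF_J)$, the first term of~\eqref{eq:split} has the
required form.

It remains to show that the second term is $\negl$. The measure
$(\mu+\nu)^{\otimes r}$ is a sum of $2^r$ probability measures. Under each of
them, given $\cF_J$, we draw $r$ independent blocks of $k$ points, each block
from $\mu$ or from $\nu$. Consider two of these points.
\begin{itemize}
 \item If they lie in the same block, then after averaging over $\cF_J$ they are
 independent and uniform, because $\E\mu=\nu$. So their inner product exceeds
 $\rho_n$ in absolute value with probability $\negl$.
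 \item If they lie in different blocks, they are independent given $\cF_J$. Each
 can be sampled by drawing a set, either a cell or the whole sphere, and then a
 uniform point of that set. By~\eqref{eq:cell}, both sets have measure at least
 $e^{-\sqrt d}$ except with probability $\negl$. Given two such sets,
 Lemma~\ref{lem:overlap} with $s=\log^2n$ shows that the inner product exceeds
 $\rho_n$ in absolute value with probability $\negl$.
\end{itemize}
A union bound over the pairs gives
$\E[(\mu+\nu)^{\otimes r}(\mathcal B)]=\negl$.
\end{proof}

\section{The local interaction bound}\label{sec:eta}

We compare the joint law of $k$ projections of a uniform point with the product
of its marginals. The density ratio is analytic at scale $\rho^{-1/2}$, and its
Taylor terms of degree less than $k$ contribute nothing to $\eta_k$.

\begin{proof}[Proof of Lemma~\ref{lem:eta}]
Constants in this proof depend only on $k$. Since $L\ge\log2$ and
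$d^{-1/2}\le\rho\le c_k/L$, choosing $c_k$ small makes $\rho$ as small, and $d$
as large, as we wish.

Let $\Sigma=I_k+O(\rho)$ be the Gram matrix of $v_1,\ldots,v_k$. For
$w\sim\sigma$, the vector $T=(\sqrt d\,\ip w{v_i})_{i\le k}$ has density
\[
 f_\Sigma(t)=\frac{b_{d,k}}{\sqrt{\det\Sigma}}
 \Bigl(1-\frac{t^\top\Sigma^{-1}t}d\Bigr)_+^{(d-k-2)/2},
\]
where $b_{d,k}\to(2\pi)^{-k/2}$ as $d\to\infty$. Each coordinate has density
$f(s)=b_{d,1}(1-s^2/d)_+^{(d-3)/2}$. Let $T'$ have $k$ independent coordinates
with density $f$. On $(-\sqrt d,\sqrt d)^k$, define
\[
 R(t)=\frac{f_\Sigma(t)}{f(t_1)\cdots f(t_k)},\qquad
 \Psi(t)=\prod_{i=1}^k\kappa(t_i/\sqrt d).
\]
Then $\eta_k(v_1,\ldots,v_k)=\E[R(T')\Psi(T')]$.

\paragraph{Taylor approximation of $R$.}
Put $r_0=\rho^{-1/2}\le d^{1/4}$. For $t\in\mathbb C^k$ with $\|t\|\le r_0$, we
have $t^\top\Sigma^{-1}t=t^\top t+O(1)$ and $\|t\|^4/d\le1$. The expansion
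$\log(1-y)=-y+O(|y|^2)$ then shows that both
\[
 \frac{d-k-2}2\log\Bigl(1-\frac{t^\top\Sigma^{-1}t}d\Bigr)
 \qquad\text{and}\qquad
 \frac{d-3}2\sum_{i=1}^k\log\Bigl(1-\frac{t_i^2}d\Bigr)
\]
equal $-\frac12t^\top t+O(1)$. Hence $R$ extends holomorphically to this complex
ball, and $|R|\le C$ there. By Cauchy's estimate on complex lines through the
origin, the homogeneous Taylor term of degree $l$ satisfies
$|R_l(t)|\le C(\|t\|/r_0)^l$ for all $t$ and $l$.

Let $P=R_0+\cdots+R_{k-1}$. If $\|t\|\le r_0/2$, summing the remaining terms
gives $|R-P|\le C(\|t\|/r_0)^k$. If $\|t\|>r_0/2$, then
$|P|\le C(\|t\|/r_0)^k$. So for all $t\in(-\sqrt d,\sqrt d)^k$,
\[
 |R(t)-P(t)|\le C\rho^{k/2}\|t\|^k+R(t)\one\{\|t\|>r_0/2\}.
\]
Every monomial of $P$ omits at least one of the $k$ variables, and the factors
of $\Psi(T')$ are independent and centered. Therefore $\E[P(T')\Psi(T')]=0$, and
\begin{equation}\label{eq:eta-split}
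 |\eta_k(v_1,\ldots,v_k)|\le C\rho^{k/2}\,\E\bigl[\|T'\|^k|\Psi(T')|\bigr]
 +p^{-k/2}\,\Pbb(\|T\|>r_0/2).
\end{equation}

\paragraph{The two terms.}
By~\eqref{eq:subg}, $T_1$ is subgaussian with variance proxy $1$. H\"older's
inequality with exponent $q=1+L$ gives
\[
 \E\bigl[|T_1|^k\one\{T_1\ge\tau\sqrt d\}\bigr]
 \le\bigl(\E|T_1|^{kq}\bigr)^{1/q}p^{1-1/q}\le CpL^{k/2}.
\]
Since $|\kappa(u)|\le\sqrt{2/p}\,(\one\{u\ge\tau\}+p)$, it follows that
\[
 \E\bigl|\kappa(T_1/\sqrt d)\bigr|\le C\sqrt p,\qquad
 \E\bigl[|T_1|^k\,|\kappa(T_1/\sqrt d)|\bigr]\le C\sqrt p\,L^{k/2}.
\]
Using $\|t\|^k\le C\sum_i|t_i|^k$ and independence, we find that the first term
of~\eqref{eq:eta-split} is at most $C(pL\rho)^{k/2}$.

For the second term, a union bound over the coordinates gives
$\Pbb(\|T\|>r_0/2)\le2k\,e^{-1/(8k\rho)}$. If $c_k\le1/(16k^2)$, then
$e^{-1/(16k\rho)}\le e^{-kL}=p^k$. Also $e^{-1/(16k\rho)}\le C\rho^{k/2}$. The
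second term is thus at most $C(p\rho)^{k/2}\le C(pL\rho)^{k/2}$, which completes
the proof.
\end{proof}

\begin{thebibliography}{DMS$^+$26b}

\bibitem[BB24]{BB24}
K.~Bangachev and G.~Bresler.
On the Fourier coefficients of high-dimensional random geometric graphs.
In \emph{Proceedings of the 56th ACM Symposium on Theory of Computing}, 2024.

\bibitem[BBN20]{BBN20}
M.~Brennan, G.~Bresler, and D.~Nagaraj.
Phase transitions for detecting latent geometry in random graphs.
\emph{Probability Theory and Related Fields}, 178, 2020.

\bibitem[BDER16]{BDER16}
S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz.
Testing for high-dimensional geometry in random graphs.
\emph{Random Structures \& Algorithms}, 49, 2016.

\bibitem[BG99]{BG99}
S.~G. Bobkov and F.~G\"otze.
Exponential integrability and transportation cost related to logarithmic
Sobolev inequalities.
\emph{Journal of Functional Analysis}, 163, 1999.

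\bibitem[DGLU11]{DGLU11}
L.~Devroye, A.~Gy\"orgy, G.~Lugosi, and F.~Udina.
High-dimensional random geometric graphs and their clique number.
\emph{Electronic Journal of Probability}, 16, 2011.

\bibitem[DMS$^+$26a]{DMSWX26a}
H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu.
Resolution of the detection threshold conjecture for random geometric graphs in
the $d>n$ regime.
arXiv:2607.02013, 2026.

\bibitem[DMS$^+$26b]{DMSWX26b}
H.~Du, C.~Mao, N.~Sun, Y.~Wu, and J.~Xu.
Sharp detection thresholds for random geometric graphs with polynomial average
degrees.
arXiv:2610.08517, 2026.

\bibitem[HMS26]{HMS26}
Z.~Hunter, A.~Milojevi\'c, and B.~Sudakov.
Distinguishability threshold for random geometric graphs.
arXiv:2607.22480, 2026.

\bibitem[LMSY22]{LMSY22}
S.~Liu, S.~Mohanty, T.~Schramm, and E.~Yang.
Testing thresholds for high-dimensional sparse random geometric graphs.
In \emph{Proceedings of the 54th ACM Symposium on Theory of Computing}, 2022.

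\bibitem[Mon08]{Mon08}
A.~Montanari.
Estimating random variables from random sparse observations.
\emph{European Transactions on Telecommunications}, 19, 2008.

\bibitem[MWX26]{MWX26}
C.~Mao, Y.~Wu, and J.~Xu.
Random geometric graphs with smooth kernels: sharp detection threshold and a
spectral conjecture.
arXiv:2602.14998, 2026.

\bibitem[Sid93]{Sid93}
A.~Sidorenko.
A correlation inequality for bipartite graphs.
\emph{Graphs and Combinatorics}, 9, 1993.

\end{thebibliography}

\end{document}
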